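\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ii}{\mathfrak{i}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Uniform tail asymptotics for St.~Petersburg sums under arbitrary trimming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_{n,r}$ be the total gain in $n$ St.~Petersburg games without the $r$ largest gains. Berkes, Gy\"orfi and Kevei found the asymptotics of $\p\{S_{n,r}>x\}$ for fixed $n$ and $r$. We find it along every sequence of triples $(n,r,x)$ on which this probability tends to $0$. A recentered form of their formula holds uniformly, with an explicit error bound, in a range that cannot be enlarged. For $r\to\infty$ we obtain a sum of saddle point terms with periodic factors, with no restriction on the growth of $n$ or $x$.

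\noindent\textit{Keywords:} St.~Petersburg sum; Trimmed sum; Large deviations; Saddle point\\
\textit{MSC 60F10, MSC 60G50}
\end{abstract}

\section{Introduction}

The gain $X$ in the classical St.~Petersburg game takes the value $2^j$ with probability $2^{-j}$, $j\in\N=\{1,2,\ldots\}$. For independent copies $X_1,X_2,\ldots$ of $X$, write $S_n$ and $X_n^*$ for the sum and the maximum of the first $n$ gains, and $X_{1n}\geq\ldots\geq X_{nn}$ for their decreasing rearrangement. The $r$-trimmed sum is
\[
S_{n,r}=\sum_{k=r+1}^n X_{kn},\qquad 0\leq r<n .
\]

Martin-L\"of \cite{ML} and Cs\"org\H{o} and Dodunekova \cite{CsD} found the subsequential limit laws of $S_n/n-\log_2 n$. With $\gamma_n=n2^{-\lceil\log_2n\rceil}$, the merging theorem of Cs\"org\H{o} \cite{Cs} says that
\begin{equation}\label{eq:merge}
\sup_{t\in\R}\left|\p\left\{\frac{S_n}{n}-\log_2n\leq t\right\}-G_{\gamma_n}(t)\right|\to0 .
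\end{equation}
Here $G_\gamma$ is a semistable distribution function whose L\'evy measure has mass $\gamma2^{-j}$ at $2^j/\gamma$, $j\in\Z$. See Pap \cite{Pap} for expansions in (\ref{eq:merge}), Fukker, Gy\"orfi and Kevei \cite{FGK} for the role of the maximum, and Cs\"org\H{o} and Megyesi \cite{CsM} for limit laws under moderate trimming.

Berkes, Gy\"orfi and Kevei \cite[Theorem 1]{BGK} proved that for \emph{fixed} $n$ and $r$, with $k=\lfloor\log_2x\rfloor$,
\begin{equation}\label{eq:BGK}
\p\{S_{n,r}>x\}\sim\binom{n}{r+1}2^{-k(r+1)}\Big(1+(2^{r+1}-1)\p\{S_{n-r-1}>x-2^k\}\Big)
\end{equation}
as $x\to\infty$. They also found the tails of the trimmed limit laws, extending results of \cite{ML} and of Watanabe and Yamamuro \cite{WY}. When $n$ and $x$ grow together, logarithmic asymptotics for $r=0$ were given by Stoica \cite{St} and by Gut and Martin-L\"of \cite{GML}. The general theory of one big jump \cite{DDS,BBY} does not apply, because $X$ is not subexponential.

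Here all three parameters vary freely. In Section \ref{sect:light} we show that (\ref{eq:BGK}), with $2^k$ chosen near $y=x-(n-r-1)\log_2(n-r-1)$, has relative error $O(2^r(n-r)/y)$, with an absolute constant (Theorem \ref{th:light}). The formula can fail as soon as this quantity does not tend to $0$. For bounded $r$ this settles the whole large deviation range. It also shows that the \emph{ratio} of the two upper tails in (\ref{eq:merge}) tends to $1$ uniformly on $\R$.

For larger $r$ the deviation can be produced by many gains of several sizes. In Section \ref{sect:wins} we find the exact tail of the Winsorized sum $\sum_{i\le n}\min(X_i,2^m)$ when the number of maximal terms in the deviation grows (Theorem \ref{th:wins}). For regularly varying tails with finite variance and a bounded number of big jumps, such sums were studied by Chong and Borovkov \cite{CB}. In Section \ref{sect:heavy} we deduce the tail of $S_{n,r}$ whenever $r\to\infty$ (Theorem \ref{th:heavy}). Together, Theorems \ref{th:light} and \ref{th:heavy} cover every way in which $\p\{S_{n,r}>x\}$ can tend to $0$.

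Limits are taken along arbitrary sequences of the parameters. The letters $c,C$ denote positive absolute constants, and $C_A$ denotes a constant depending only on $A$. We put $S_0=X_0^*=0$ and $0\log_20=0$.

\section{Tail behavior under light trimming}\label{sect:light}

We often use that
\begin{equation}\label{eq:mom}
\E\min(X,2^m)=m+1,\qquad \E\min(X,2^m)^2=3\cdot2^m-2,\qquad m\geq0 .
\end{equation}

\begin{lemma}\label{lemma:bounds}
For $d,i,k,m\in\N$ and $u>0$,
\begin{gather}
\p\{S_d\leq d\log_2d-u\}\leq6d^2/u^2,\label{eq:left}\\
\p\Big\{\sum_{l\leq d}X_lI(X_l\leq2^m)>dm+u\Big\}\leq(2ed/u)^{u/2^m},\label{eq:bennett}\\
\p\{S_d>d\log_2d+(i-1)2^m+2^{k-3},\ X_d^*\leq2^m\}\leq C_i(d2^{-k})^i.\label{eq:jumps}
\end{gather}
\end{lemma}

\begin{proof}
For (\ref{eq:left}), apply Chebyshev's inequality to $\sum_{l\le d}\min(X_l,2^{\lceil\log_2d\rceil})$. The summands in (\ref{eq:bennett}) have mean $m$ and variance at most $2^{m+1}$, and are at most $2^m$. So (\ref{eq:bennett}) follows from Bennett's inequality \cite{Be}.

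In (\ref{eq:jumps}) we may assume that $d2^{-k}$ is small in terms of $i$. The probability that at least $i$ gains exceed $2^{k-i-4}$ is at most $(d2^{i+4-k})^i$. If there are fewer such gains, then on the event in (\ref{eq:jumps}) the other gains add up to more than $d\log_2d+2^{k-3}\geq dk+2^{k-4}$. By (\ref{eq:bennett}) this has probability at most $(32ed2^{-k})^{2^i}$.
\end{proof}

\begin{theorem}\label{th:light}
There are absolute constants $c,C>0$ with the following property. Let $0\leq r<n$, $d=n-r-1$, $y=x-d\log_2d>0$ and $\varepsilon=(n-r)/y$. Let $k$ be any integer with $\frac78\leq y2^{-k}\leq\frac{15}8$. If $2^r\varepsilon\leq c$, then
\[
\p\{S_{n,r}>x\}=\binom{n}{r+1}2^{-k(r+1)}\Big(1+(2^{r+1}-1)\p\{S_d>x-2^k\}\Big)(1+\Delta),
\]
where $|\Delta|\leq C2^r\varepsilon$.
\end{theorem}

\begin{proof}
For $d=0$ the formula is exact, so let $d\geq1$. Put $s=r+1$, $p=\p\{S_d>x-2^k\}$ and $\Theta=2^{ks}\binom ns^{-1}\p\{S_{n,r}>x\}$. As in \cite{ML,BGK}, we decompose according to the largest remaining gain.

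The minimum of $s$ given gains equals $2^m$ with probability $(2^s-1)2^{-ms}$. Sum over the $\binom ns$ choices of the $s$ largest gains. These choices give disjoint events if the other gains are required to be strictly smaller. With $a_m=(2^s-1)2^{(k-m)s}$ we get
\begin{equation}\label{eq:sandwich}
\begin{split}
\sum_{m\geq1}a_m\p\{S_d>x-2^m,X_d^*<2^m\}&\leq\Theta\\
&\leq\sum_{m\geq1}a_m\p\{S_d>x-2^m,X_d^*\leq2^m\}.
\end{split}
\end{equation}
Note that $\sum_{m>k}a_m=1$. By (\ref{eq:left}), the probabilities on the left are at least $1-C\varepsilon$ for $m>k$. The one with $m=k$ is at least $p-C\varepsilon$. Hence
\[
\Theta\geq1+(2^s-1)p-C2^s\varepsilon .
\]

Let $P_j$ be the probability on the right of (\ref{eq:sandwich}) with $m=k-j$. Then
\[
\Theta\leq1+(2^s-1)p+\sum_{j\geq1}2^{(j+1)s}P_j .
\]
In $P_1$, either some gain equals $2^{k-1}$ or $X_d^*\leq2^{k-2}$. Since $y-2^{k-1}\geq2^{k-2}+2^{k-3}$, (\ref{eq:jumps}) gives
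\[
P_1\leq d2^{1-k}\p\{S_{d-1}>x-2^k\}+C\varepsilon^2\leq C\varepsilon p+C\varepsilon^2 .
\]
As $y-2^{k-2}\geq2\cdot2^{k-2}+2^{k-3}$, it also gives $P_2\leq C\varepsilon^3$. For $j\geq3$ we have $x-2^{k-j}\geq dk+2^{k-1}$ if $c$ is small, so $P_j\leq(C\varepsilon)^{2^{j-1}}\leq(C\varepsilon)^{j+1}$ by (\ref{eq:bennett}). Therefore $\sum_j2^{(j+1)s}P_j\leq C2^s\varepsilon(1+2^sp)$, which completes the proof.
\end{proof}

For fixed $n$ this gives (\ref{eq:BGK}), together with a rate. For fixed $r$, the theorem and monotonicity in $x$ show that $\p\{S_{n,r}>x\}\to0$ if and only if $y/(n-r)\to\infty$. Thus for bounded $r$ no large deviation is left out.

\begin{remark}
The condition $2^r\varepsilon\to0$, which ensures $\Delta\to0$, cannot be relaxed to $2^r\varepsilon\le c$ for any $c>0$. Let $r\to\infty$, $y=\frac{13}82^k$ and $2^sd2^{-k}\to\beta\in(0,\infty)$.

Lemma \ref{lemma:bounds} now gives $P_1\leq C\varepsilon^3$ and $P_j\leq(C\varepsilon)^{2^j}$ for $j\geq2$. So the levels $m<k$ contribute $o(1)$ to $\Theta$. The event $X_{sn}=2^k>X_{s+1,n}$ contributes $O(2^s\varepsilon^2)$, by (\ref{eq:jumps}). The event $X_{s+1,n}\geq2^k$ has probability at most $\binom n{s+1}2^{-(k-1)(s+1)}$ and contributes $O(\beta/s)$. Thus $\Theta\to1$. On the other hand, Theorem \ref{th:light} for the untrimmed sum $S_d$ gives $p\geq(1+o(1))d2^{1-k}$, so $\liminf(1+(2^s-1)p)\geq1+2\beta$.
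\end{remark}

\begin{corollary}
Fix $r$, and let $n\to\infty$ and $t\to\infty$ in any way. Choose $\eta=2^j/\gamma_n$, $j\in\Z$, with $0.9\leq t/\eta<1.8$. Then
\begin{equation}\label{eq:fixedr}
\p\left\{\frac{S_{n,r}}n-\log_2n>t\right\}\sim\frac{1+(2^{r+1}-1)(1-G_{\gamma_n}(t-\eta))}{(r+1)!\,\eta^{r+1}} .
\end{equation}
Moreover, as $n\to\infty$,
\[
\sup_{t\in\R}\left|\frac{\p\{S_n/n-\log_2n>t\}}{1-G_{\gamma_n}(t)}-1\right|\to0 .
\]
\end{corollary}

\begin{proof}
By the form of the L\'evy measure, the characteristic function of $G_\gamma$ at $\omega$ is bounded by $e^{-c|\omega|}$. So the $G_\gamma$ have uniformly bounded densities, and $S_n$ may be replaced by $S_{n-r-1}$ in (\ref{eq:merge}). Theorem \ref{th:light} with $2^k=n\eta$ now gives (\ref{eq:fixedr}).

For the second claim take any sequence $t_n$. If it is bounded above, the numerator stays away from $0$ and (\ref{eq:merge}) suffices. If $t_n\to\infty$, use (\ref{eq:merge}) to choose $n'=2^{i_n}n$ so large that $\p\{S_{n'}/n'-\log_2n'>t_n\}\sim1-G_{\gamma_n}(t_n)$. Since $\gamma_{n'}=\gamma_n$, the right side of (\ref{eq:fixedr}) is the same for $n$ and $n'$.
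\end{proof}

\section{Tail behavior of the Winsorized sums}\label{sect:wins}

\subsection{The tilted distribution}

Let $m\geq2$, and put
\[
T_m=\sum_{i=1}^n\min(X_i,2^m),\qquad\varphi(t)=\sum_{j=1}^{m-1}2^{-j}e^{t2^j}+2^{1-m}e^{t2^m}.
\]
Since $T_m$ is even, it is enough to consider $\p\{T_m>z\}$ for odd integers $z$. Assume that $\E T_m<z<n2^m$, and define $\theta>0$, $\sigma$, $\nu$ and $w$ by
\[
n(\ln\varphi)'(\theta)=z,\quad\sigma^2=n(\ln\varphi)''(\theta),\quad\nu=\frac n{\varphi(\theta)},\quad w=n-\frac z{2^m}.
\]
After exponential tilting by $\theta$, the expected number of summands on level $j$, that is, equal to $2^j$, is
\[
\mu_j=\nu2^{-j}e^{\theta2^j}\quad(1\leq j<m),\qquad\mu_m=\nu2^{1-m}e^{\theta2^m}.
\]
Thus $\sum\mu_j=n$, $\sum2^j\mu_j=z$ and $\sigma^2=\min_t\sum\mu_j(2^j-t)^2$. Put $v=\sigma^24^{-m}$.

\begin{lemma}\label{lemma:mu}
Both $2^j\mu_j$ and $\mu_{j+1}/\mu_j$ increase with $j$. For each $t>0$, at most $C$ indices satisfy $\mu_j\in[t,2t]$. Hence the sum of $\mu_j$ over any set of levels is at most $C$ times its largest term. Moreover,
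\begin{equation}\label{eq:v}
\frac{\min(\mu_m,w)}8\leq\frac{\mu_m(n-\mu_m)}{4n}\leq v\leq C\max\{\mu_{m-1},\min(\mu_1,\mu_m)\}.
\end{equation}
\end{lemma}

\begin{proof}
The ratio $\mu_{j+1}/\mu_j$ is $e^{\theta2^j}/2$ for $j<m-1$ and $e^{\theta2^j}$ for $j=m-1$. It lies in $[2/3,3/2]$ for at most three $j$. This gives all the statements before (\ref{eq:v}).

The lower bounds in (\ref{eq:v}) follow from $w\leq n-\mu_m$ and $n\sigma^2=\sum_{i<j}\mu_i\mu_j(2^j-2^i)^2$. Taking $t=0$ and $t=2^m$ in the formula for $\sigma^2$ gives $v\leq\min(2\mu_m,n-\mu_m)$. Finally, $n-\mu_m\leq C\max(\mu_1,\mu_{m-1})$.
\end{proof}

Let $\xi_1,\ldots,\xi_m$ be independent Poisson variables with means $\mu_1,\ldots,\mu_m$. Put $N=\sum\xi_j$, $\Pi=\sum2^j\xi_j$, and
\[
f(t)=e^{-\theta(t-z)}I(t>z),\qquad g_\ell(t)=\theta2^\ell\sum_{k\in\Z}f(t+k2^\ell),\qquad\kappa=\E g_m(\Pi).
\]
The function $g_\ell$ is positive and bounded, has period $2^\ell$, and $e^{\theta t}g_\ell(t)$ is nondecreasing. The finite Fourier expansion of $g_m$ on the even integers gives, with $\omega_l=2\pi l2^{-m}$,
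\begin{equation}\label{eq:kappa}
\kappa=\sum_{l=0}^{2^{m-1}-1}\frac{\theta}{\sinh(\theta+\ii\omega_l)}\exp\Big\{-\ii\omega_lz+\sum_{j<m}\mu_j\big(e^{\ii\omega_l2^j}-1\big)\Big\}.
\end{equation}

Prescribing $\sum_{j\geq\ell}2^j\xi_j$ modulo $2^m$ amounts to prescribing successively the parities of $\xi_\ell,\ldots,\xi_{m-1}$. Each parity of $\xi_j$ has probability $(1\pm e^{-2\mu_j})/2$. So by Lemma \ref{lemma:mu}, for large $A$,
\begin{equation}\label{eq:parity}
\kappa=(1+O(1/A))\,\E g_\ell\Big(\sum_{j<\ell}2^j\xi_j\Big)\qquad\text{if }\min_{j\geq\ell}\mu_j>A .
\end{equation}

\subsection{Bounds under a periodic weight}

The factor $\kappa$ can be arbitrarily small, so a local limit theorem for $T_m$ with an additive error would not be enough. The next lemma lets us control relative errors. Its idea is that two summands can be traded for a single one on a higher level.

Let $A\geq1$ and $q<m$ satisfy $\mu_q\leq A$, and let $a$ be the first level with $\mu_a\leq A$. If $a\geq2$, then $\mu_{a-1}/2<\mu_a<\mu_{a-1}$. Consequently,
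\begin{equation}\label{eq:a}
\begin{gathered}
\nu\leq2^j\mu_j\leq A2^a\quad\text{for } j\leq a,\\
\mu_a>A/2,\quad e^{\theta2^a}<4,\quad\nu>A2^a/8\quad\text{if }a\geq2 .
\end{gathered}
\end{equation}
For $p\le k\leq a$, the sum $Z=\sum_{j=p}^k2^j(\xi_j-\mu_j)$ has variance at most $2A2^{a+k}$. The Poisson generating function therefore gives
\begin{equation}\label{eq:expmom}
\E\exp\big(\lambda|Z|2^{-(a+k)/2}\big)\leq2\exp(A\lambda^2e^\lambda),\qquad\lambda>0 .
\end{equation}
For $1\leq p\leq a$ and $t\in\R$, define
\[
R_p=\sum_{j=p}^q2^j\xi_j,\quad H_p(t)=\E g_{q+1}(t+R_p),\quad\E_{p,t}Y=\frac{\E[Yg_{q+1}(t+R_p)]}{H_p(t)} .
\]
Also put $M_i=\sum_{i\leq j<q}\xi_j$ and $\beta_i=8\nu2^{-i}$.

\begin{lemma}\label{lemma:weight}
The following hold for all $t,u\in\R$ and $1\leq p\leq a$.
\begin{itemize}
\item[(i)] $\E_{p,t}\xi_q\leq A+1$, and for $p\leq i\leq q$,
\[
\E_{p,t}M_i\leq\beta_i+A+2,\qquad\E_{p,t}M_i(M_i-1)\leq\beta_i(\beta_i+2A+3).
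\]
\item[(ii)] If $a\geq2$, then $H_p(t+u)\leq C\exp(C|u|2^{-a})H_p(t)$.
\item[(iii)] With $R'=R_p-R_a$, we have $\E_{p,t}|R'-\E R'|\leq C_A2^a$. For $p\leq j<a$,
\[
|H_p(t+2^j)/H_p(t)-1|\leq C_A\mu_j^{-1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The Poisson identity $\E\xi_jF(\xi_j)=\mu_j\E F(\xi_j+1)$ gives, for $p\le j,k\le q$,
\[
\E_{p,t}\xi_j=\mu_j\frac{H_p(t+2^j)}{H_p(t)},\qquad
\E_{p,t}\xi_j(\xi_k-\delta_{jk})=\mu_j\mu_k\frac{H_p(t+2^j+2^k)}{H_p(t)} .
\]
By periodicity $\E_{p,t}\xi_q(\xi_q-1)=\mu_q^2$, and Jensen's inequality gives the first bound.

Let $j\leq k<q$. Since $e^{\theta t}H_p(t)$ is nondecreasing and $\mu_j\mu_ke^{\theta(2^k-2^j)}=2\nu2^{-j}\mu_{k+1}$, we have
\[
\E_{p,t}\xi_j(\xi_k-\delta_{jk})\leq2\nu2^{-j}\,\E_{p,t}\xi_{k+1}.
\]
Summing over $i\leq j\leq k<q$ yields
\[
\E_{p,t}M_i(M_i-1)\leq\beta_i(\E_{p,t}M_i+A+1).
\]
The remaining bounds follow from this and Jensen's inequality.

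(ii) By (i) and (\ref{eq:a}), $H_a(t+2^a)/H_a(t)=\E_{a,t}\xi_a/\mu_a\leq22$. Iterating this, and using $e^{\theta2^a}<4$ and the monotonicity of $e^{\theta t}H_a(t)$, we get the claim for $p=a$. The general case follows from $H_p(t)=\E H_a(t+R')$.

(iii) We may assume that $p<a$. By (ii), both $H_a(t+R')/H_a(t+\E R')$ and its reciprocal are at most $C\exp(C|R'-\E R'|2^{-a})$. Hence, by (\ref{eq:expmom}), the variable $Y=H_a(t+R')/H_p(t)$ satisfies $\E Y^2\leq C_A$. The two quantities to be bounded are $\E[Y|R'-\E R'|]$ and $|\E[Y(\xi_j/\mu_j-1)]|$. The Cauchy--Schwarz inequality gives both bounds.
\end{proof}

\subsection{The saddle point formula}

The change of measure below is the classical one of Cram\'er and of Bahadur and Rao \cite{BR}. Trigonometric corrections resembling (\ref{eq:kappa}) appear in the local limit theorems of Dolgopyat and Hafouta \cite{DH} for uniformly bounded summands.

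\begin{theorem}\label{th:wins}
Let $n,m,z$ vary so that $\mu_m\to\infty$, $w\to\infty$ and $\theta\sigma\to\infty$. Then
\begin{equation}\label{eq:saddle}
\p\{T_m>z\}\sim\frac{\kappa\,\varphi(\theta)^ne^{-\theta z}}{\theta\sigma\sqrt{2\pi}} .
\end{equation}
Moreover, uniformly in $k\in\N$,
\begin{equation}\label{eq:overshoot}
\p\{T_m>z+k2^m\}\leq(1+o(1))e^{-\theta k2^m}\p\{T_m>z\}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{eq:v}), $2^m=o(\sigma)$. The tilted level counts are multinomial, so they have the law of $(\xi_j)$ given $N=n$. Hence
\begin{equation}\label{eq:tilt}
\p\{T_m>z\}=(1+o(1))\sqrt{2\pi n}\,\varphi(\theta)^ne^{-\theta z}\,\E[f(\Pi);N=n].
\end{equation}
Fix a large $A$. Write $\approx$ for equality, and $\lesssim$ for inequality, up to a factor $1+O(1/A)+o(1)$. The constant in $O(1/A)$ is absolute, while other implied constants may depend on $A$ and on the subsequence considered. It suffices to prove (\ref{eq:saddle}) with $\approx$ along a subsequence of any given subsequence.

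\smallskip
\emph{Step 1: three groups of levels.} By Lemma \ref{lemma:mu} we may assume that one of the following cases holds throughout.
\begin{itemize}
\item[(I)] All $\mu_j$ exceed $A$. Put $b=0$ and $\ell=1$.
\item[(II)] $\{j:\mu_j\leq A\}=\{a,\ldots,\ell-1\}\neq\emptyset$, and $a$ is constant. Put $b=0$.
\item[(III)] $\{j:\mu_j\leq A\}=\{a,\ldots,\ell-1\}\neq\emptyset$, and $a\to\infty$. Put $b=\lfloor2a/3\rfloor$.
\end{itemize}
In all cases $\ell\leq m$. Call level $j$ low if $j\leq b$, middle if $b<j<\ell$, and high if $j\geq\ell$. Split $\Pi=D+R+U$ and $N=K_0+M+K_1$ into their low, middle and high parts. Put
\[
K=K_0+K_1,\qquad\tilde n=\E K,\qquad\bar y=\E U/\tilde n .
\]
Let $\Lambda=1$ in cases (I) and (II), and $\Lambda=2^{a-b}$ in case (III). Then
\begin{equation}\label{eq:Lambda}
\E M=O(\Lambda),\qquad\Lambda=o(\sqrt n),\qquad\Lambda\bar y=o(\sigma).
\end{equation}
This is clear in the first two cases. In the third, (\ref{eq:a}) and Lemma \ref{lemma:mu} give $\E M=O(\Lambda)$, $\Lambda=O(\mu_1^{1/3})$ and $\mu_1\to\infty$. Also $\mu_j$ increases on the high levels, so $\E U\leq2^{m+1}\mu_m$. Since $v\geq\mu_1\mu_m/(4n)$, we get $\bar y/\sigma=O(\mu_1^{-1/2})$, and (\ref{eq:Lambda}) follows.

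Given $K=k$, the variable $U$ is a sum of $k$ independent copies of a variable $Y$ with mean $\bar y$. Here $Y=2^j$ with probability $\mu_j/\tilde n$ for high $j$, and $Y=0$ otherwise. We claim that $\tilde n\Var Y\sim\sigma^2$. In the formula $\sigma^2=\min_t\sum\mu_j(2^j-t)^2$, replacing the low values $2^j$ by $0$ changes $\sigma$ by at most $(\Var D)^{1/2}=O(2^m)$. Deleting the middle levels then changes the minimum by at most $2A4^m+\bar y^2\E M=o(\sigma^2)$. This proves the claim.

\smallskip
\emph{Step 2: a local limit theorem for $(K,U)$.} Put $\rho=2^\ell/(2\pi\sigma\sqrt n)$. We show that
\begin{equation}\label{eq:llt}
\begin{gathered}
\sup_{k,u}\p\{K=k,U=u\}\lesssim\rho,\\
\p\{K=k,U=u\}\approx\rho\quad\text{if }u\in2^\ell\Z,\ k-\tilde n=o(\sqrt n),\ u-k\bar y=o(\sigma).
\end{gathered}
\end{equation}
Let $\psi=\E e^{\ii\omega Y}$ and $\zeta_j=e^{\ii\omega2^j}$. We first check that
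\begin{equation}\label{eq:chf}
\tilde n(1-|\psi|^2)\geq c\Big(v|\zeta_m-1|^2+\sum_{j=\ell}^{m-1}\mu_j|\zeta_j-1|^2\Big).
\end{equation}
We have $1-|\psi|^2=\E|e^{\ii\omega Y}-\psi|^2$. Two atoms $y,y'$ of mass at least $p$ contribute at least $\frac p2|e^{\ii\omega y}-e^{\ii\omega y'}|^2$ to this expectation. As $\mu_{j+1}\geq\mu_j/2$, the pairs $2^j,2^{j+1}$ give the sum in (\ref{eq:chf}).

For the first term we use (\ref{eq:v}). If $v\leq C\mu_{m-1}$, then level $m-1$ is high, and $|\zeta_m-1|\leq2|\zeta_{m-1}-1|$. Otherwise $v\leq C\min(\mu_1,\mu_m)$, which excludes case (II). In case (III) use the pair $0,2^m$. In case (I) use the pair $2,2^m$ and $|\zeta_m-1|\leq|\zeta_m-\zeta_1|+|\zeta_1-1|$. This proves (\ref{eq:chf}).

In the inversion formula on $2^\ell\Z$, write $\omega=2^{-m}(t+2\pi l)$ with $|t|<\pi$ and $0\leq l<2^{m-\ell}$. For $k\geq\tilde n/2$, (\ref{eq:chf}) gives
\[
|\psi|^k\leq e^{-ckvt^2/n}\prod_{j=\ell}^{m-1}e^{-c\mu_j|\zeta_j-1|^2}.
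\]
For fixed $t$, the values of $l$ correspond bijectively to the successive choices of square roots $\zeta_j$ of $\zeta_{j+1}$, $j=m-1,\ldots,\ell$. The value $l=0$ always takes the principal root. A nonprincipal root satisfies $|\zeta_j-1|^2\geq2$. So the products with $l\neq0$ add up to at most
\[
\prod_{j=\ell}^{m-1}(1+e^{-2c\mu_j})-1=O(1/A).
\]
For $l=0$ use dominated convergence and the central limit theorem, which applies since $Y\leq2^m=o(\sigma)$. With $\sigma_k^2=k\Var Y$ we obtain, uniformly in $k\geq\tilde n/2$ and $u\in2^\ell\Z$,
\[
\p\{U=u\mid K=k\}=\frac{2^\ell}{\sigma_k\sqrt{2\pi}}\Big(e^{-(u-k\bar y)^2/(2\sigma_k^2)}+O(1/A)+o(1)\Big).
\]
The local limit theorem for the Poisson variable $K$ now gives (\ref{eq:llt}) for these $k$. Finally, $m-\ell=O(\ln n)$ by Lemma \ref{lemma:mu}, and $\sigma\le2^m\sqrt n$. So $\rho\geq n^{-C}$, and $\p\{K<\tilde n/2\}=o(\rho)$.

\smallskip
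\emph{Step 3: the middle levels.} Put $H(t)=\E g_\ell(t+R)$ and
\[
F(t)=\E[f(t+R+U);N=n]=\E\sum_{u\in2^\ell\Z}f(t+R+u)\,\p\{K=n-M,U=u\mid M\}.
\]
We claim that
\begin{equation}\label{eq:F}
F(t)\approx\frac{\rho H(t)}{\theta2^\ell}\qquad\text{uniformly for }|t-\E D|\leq2^m .
\end{equation}
The upper bound is immediate from (\ref{eq:llt}).

For the lower bound keep only those $u$ with $t+R+u-z\leq2^\ell+\sqrt{\sigma/\theta}$, and note that this bound is $o(\sigma)$. We lose at most a fraction $e^{-\sqrt{\theta\sigma}}$ of the geometric series $\sum_uf(t+R+u)$. In case (I), $M=R=0$. In the other cases, Lemma \ref{lemma:weight}(i) and (iii), with $q=\ell-1$ and $p=b+1$, give
\[
\E_{p,t}M=O(\Lambda),\qquad\E_{p,t}|R-\E R|=O(2^m),
\]
where we used $R_a\le 2^m(M_a+\xi_q)$. By (\ref{eq:Lambda}) and Markov's inequality, we lose a fraction $o(1)$ of $H(t)$ by restricting to an event on which
\[
M-\E M=o(\sqrt n),\qquad\bar y(M-\E M)=o(\sigma),\qquad R-\E R=o(\sigma).
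\]
For the remaining terms, $k=n-M$ satisfies $k-\tilde n=o(\sqrt n)$ and
\[
u-k\bar y=(t+R+u-z)-(t-\E D)-(R-\E R)+\bar y(M-\E M)=o(\sigma).
\]
So (\ref{eq:llt}) proves (\ref{eq:F}).

\smallskip
\emph{Step 4: the low levels.} We show that
\begin{equation}\label{eq:final}
\E[f(\Pi);N=n]\approx\frac{\rho\,\E H(D)}{\theta2^\ell}.
\end{equation}
In cases (I) and (II) this is (\ref{eq:F}), as $D=0$. In case (III), let $\delta=2^{\lfloor0.9a\rfloor}$ and $\mathcal B=\{|D-\E D|>\delta\}$. By (\ref{eq:a}), $\theta\delta\to0$ and $\mu_{\lfloor0.9a\rfloor}\to\infty$. Lemma \ref{lemma:weight}(iii) and the monotonicity of $e^{\theta t}H(t)$ then give $H(t)\sim H(\E D)$ uniformly for $|t-\E D|\leq\delta$. Lemma \ref{lemma:weight}(ii) and (\ref{eq:expmom}) with $k=b$ give
\begin{equation}\label{eq:bad}
\E[H(D)+H(\E D-\delta);\mathcal B]=O\big(\exp(-2^{a/15-1})\big)H(\E D).
\end{equation}
In particular, $\E H(D)\sim H(\E D)$. Outside $\mathcal B$ we have
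\[
e^{-2\theta\delta}f(\E D-\delta+R+U)\leq f(\Pi)\leq e^{2\theta\delta}f(\E D+\delta+R+U).
\]

It remains to bound the contribution of $\mathcal B$. The Poisson variable $K_0$ has mean $O(2^a)$ and is independent of $(K_1,U)$. Considering its most likely value in (\ref{eq:llt}), we get
\[
\sup_{k,u}\p\{K_1=k,U=u\}=O(2^{a/2}\rho).
\]
Conditioning on the low and middle levels and using (\ref{eq:bad}), we find
\[
\E[f(\Pi)+f(\E D-\delta+R+U);N=n,\mathcal B]=o\Big(\frac{\rho H(\E D)}{\theta2^\ell}\Big).
\]
Now (\ref{eq:final}) follows from (\ref{eq:F}) with $t=\E D\pm\delta$.

\smallskip
By (\ref{eq:parity}), $\E H(D)\approx\kappa$. So (\ref{eq:tilt}) and (\ref{eq:final}) prove (\ref{eq:saddle}). For (\ref{eq:overshoot}), keep the same $\theta$. Then (\ref{eq:tilt}) holds for $\p\{T_m>z+k2^m\}$ with $f$ replaced by $e^{-\theta k2^m}f(\cdot-k2^m)$. The shift does not change $g_\ell$, so the upper bounds in Steps 3 and 4 hold uniformly in $k$.
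\end{proof}

If $w$ stays bounded, then so does the number $i$ of gains below $2^m$ on the event $\{T_m>z\}$. Conditioning on this number gives the exact formula
\begin{equation}\label{eq:finite}
\p\{T_m>z\}=\sum_{0\leq i<2w}\binom ni2^{-(m-1)(n-i)}\,\p\{S_i>(i-w)2^m,\ X_i^*<2^m\}.
\end{equation}
Like (\ref{eq:BGK}), it then involves only a bounded number of games.

\subsection{The periodic factor}

Unless $\theta\nu$ has order $1$, the sum (\ref{eq:kappa}) can be replaced by a simpler expression. As in (\ref{eq:BGK}), the tail of an untrimmed sum appears. Let $S(\nu)$ denote the total gain in an independent Poisson$(\nu)$ number of games.

\begin{proposition}\label{prop:kappa}
(i) If $\min_j\mu_j\to\infty$, then $\kappa\sim\theta/\sinh\theta$.

(ii) Suppose that $\mu_q=O(1)$ and $\mu_{q+1}\to\infty$ for some, possibly varying, $q<m$. Put $h=2^q$, $\tau=\nu\log_2(1+\nu)$ and $\alpha_j=(1+(-1)^je^{-2\mu_q})/2$. Write $z=\tau+kh+u$ with $k\in\Z$ and $-h/4\leq u<3h/4$. Then
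\[
\kappa\sim2\theta he^{\theta u}\left[\alpha_{k+1}e^{-\theta h}+\alpha_k\left(\p\{S(\nu)>\tau+u\}-\frac{2\nu}h\right)\right].
\]
\end{proposition}

\begin{proof}
Part (i) is (\ref{eq:parity}) with $\ell=1$.

In (ii) we have $\mu_qe^{\theta h}\geq\mu_{q+1}\to\infty$ and $\nu/h=\mu_qe^{-\theta h}$. Hence $\theta h\to\infty$, $\nu/h\to0$ and $\theta\nu\to0$. Put $y=\tau+u$ and
\[
\chi(t)=\sum_{i\in\Z:\ t+ih>y}\alpha_{k+i}e^{-\theta hi}.
\]
This function is nondecreasing. It equals $\chi(y)$ on $(y-h,y]$ and $\chi(y)+\alpha_k$ on $(y,y+h]$. Since $\mu_q=O(\alpha_j)$ for both parities of $j$,
\begin{equation}\label{eq:chi}
\chi(y)\sim\alpha_{k+1}e^{-\theta h},\qquad\nu/h=O(\chi(y)).
\end{equation}

Let $Z=\sum_{j<q}2^j\xi_j$, and let $Z^0$ be the same sum with Poisson means $\nu2^{-j}$. We have $\E g_{q+1}(t+h\xi_q)=2\theta he^{\theta(y-t)}\chi(t)$. Using (\ref{eq:parity}) and undoing the tilt, we get
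\[
\kappa\sim2\theta h\exp\Big\{\theta y-\sum_{j<q}(\mu_j-\nu2^{-j})\Big\}\E\chi(Z^0).
\]
In the sum, the levels with $\theta2^j>1$ contribute $O(\mu_qe^{-\theta h/2})=o(1)$. The others contribute $\theta\nu(\log_2^+(1/\theta)+O(1))=\theta\tau+o(1)$. Thus $\kappa\sim2\theta he^{\theta u}\E\chi(Z^0)$.

The law of $Z^0$ weighted by $\chi$ is the law of $Z$ under $\E_{1,0}$, for a fixed $A\geq\max(1,\sup\mu_q)$. We apply Lemma \ref{lemma:weight} to it. Let $i\geq a$ be minimal with $4^i\geq\nu h$. Then $\beta_i\to0$, so $M_i\leq1$ with weighted probability tending to $1$. In that case the levels $i\leq j<q$ contribute at most $h/2$ to $Z$. The levels $a\leq j<i$ contribute at most $\sqrt{\nu h}\,M_a$, whose weighted mean is $o(h)$. By (\ref{eq:a}) and part (iii) of the lemma, the levels $j<a$ contribute $\tau+O(\nu)$ in weighted probability.

So $-h/4<Z-\tau\leq3h/4$, and hence $Z\in(y-h,y+h]$, with weighted probability tending to $1$. Also $\p\{Z^0>y-h\}\to1$, by Chebyshev's inequality for the levels $j<a$. These two facts give the upper and the lower bound in
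\[
\E\chi(Z^0)\sim\chi(y)+\alpha_k\p\{Z^0>y\}.
\]
Finally, $S(\nu)$ is distributed as $Z^0$ plus an independent term, which is $0$ with probability $e^{-2\nu/h}$ and at least $h$ otherwise. Therefore
\[
\p\{S(\nu)>y\}-2\nu/h=(1+o(1))\p\{Z^0>y\}+o(\nu/h),
\]
and (\ref{eq:chi}) completes the proof.
\end{proof}

Since $\mu_j\geq e\theta\nu$, part (i) applies if $\theta\nu\to\infty$. If $\theta\nu\to0$ and $\mu_m\to\infty$, then every subsequence has a further subsequence covered by (i) or (ii). Indeed, if $\min_j\mu_j\le A$, one can take for $q$ either the last level with $\mu_q\leq A$ or the next one.

\section{Tail behavior under growing trimming}\label{sect:heavy}

Since $S_{n,r}$ is even, we may take $x$ to be an odd integer. Let $\mathcal I$ be the set of integers $m$ with $x/(n-r)<2^m\leq2x$, and put
\[
z_m=x+r2^m,\qquad w_m=n-r-x2^{-m}.
\]

\begin{theorem}\label{th:heavy}
Let $n>r$ and the odd integer $x$ vary in any way such that $r\to\infty$ and $\p\{S_{n,r}>x\}\to0$. Let $W\to\infty$ arbitrarily slowly. Then
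\[
\p\{S_{n,r}>x\}\sim\sum_{m\in\mathcal I}\p\{T_m>z_m\}\sim\sum_{m\in\mathcal I}B_m .
\]
Here, with $\varphi_m,\theta_m,\sigma_m,\kappa_m$ denoting the quantities of Section \ref{sect:wins} for $(n,m,z_m)$,
\[
B_m=\frac{\kappa_m\,\varphi_m(\theta_m)^n\,e^{-\theta_m(x+r2^m)}}{\theta_m\sigma_m\sqrt{2\pi}}\qquad\text{if }w_m>W,
\]
and $B_m$ is the finite sum (\ref{eq:finite}) with $w=w_m$ if $w_m\leq W$.
\end{theorem}

\begin{proof}
Put $V_m=T_m-r2^m$, $\mathcal A_m=\{V_m>x\}$ and $J_m=\#\{i\leq n:X_i>2^m\}$. We have
\[
V_m=\sum_{k>r}\min(X_{kn},2^m)-\sum_{k\leq r}(2^m-X_{kn})^+\leq\min\{S_{n,r},(n-r)2^m\},
\]
and $V_m=S_{n,r}$ if $2^m=X_{r+1,n}$. This is the familiar variational formula for the sum of the $r$ largest terms; see e.g.\ \cite{OT}. If $X_{r+1,n}\geq2^m>x$, then $V_m>x$. Hence $\{S_{n,r}>x\}=\bigcup_{m\in\mathcal I}\mathcal A_m$.

Since $V_{m+1}-V_m=2^m(J_m-r)$ and $J_m$ is nonincreasing, the set $\{m:V_m>x\}$ is an interval. Therefore
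\begin{equation}\label{eq:incl}
\p\{S_{n,r}>x\}=\sum_{m\in\mathcal I}\p(\mathcal A_m)-\sum_{m,\,m+1\in\mathcal I}\p(\mathcal A_m\cap\mathcal A_{m+1}).
\end{equation}

We next check the conditions of Theorem \ref{th:wins}. Eventually $x>2(n-r)=V_1$, so every $m\in\mathcal I$ is at least $2$. Among $m\geq2$, the mean $\E V_m=n(m+1)-r2^m$ is largest at $m_*=\max\{2,\lceil\log_2(n/r)\rceil\}$, and $r/4\leq n2^{-m_*}\leq r$. By (\ref{eq:mom}), $\Var V_{m_*}$ has order $n^2/r$, while the summands are $O(n/r)$. So $V_{m_*}$ is asymptotically normal. As $\p(\mathcal A_{m_*})\to0$, it follows that
\begin{equation}\label{eq:far}
(x-\E V_{m_*})\sqrt r/n\to\infty .
\end{equation}
In particular $x>\E V_m$ for all $m\ge1$, and $\theta_m>0$ for $m\in\mathcal I$.

Let $L_m=\theta_m2^m$. If $L_m\leq1$, then $x-\E V_m=z_m-\E T_m\leq n\theta_m\varphi_m''(\theta_m)\leq3enL_m$. So (\ref{eq:far}) gives
\begin{equation}\label{eq:L}
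\sqrt r\min_{m\in\mathcal I}L_m\to\infty .
\end{equation}

For each $m\in\mathcal I$, the tilted mean of the top level satisfies $\mu_m\geq r/6$. If $n2^{-m}\geq r/4$, this follows from $\mu_m\geq n2^{1-m}$. Otherwise, using $\nu\leq n$ and convexity,
\[
\begin{split}
r2^{m-2}&<\E V_{m-1}-\E V_m<z_m-\E T_m\\
&\leq\nu\sum_{j<m}(e^{\theta_m2^j}-1)+2\nu(e^{L_m}-1)\leq3\nu e^{L_m}=\tfrac32\,2^m\mu_m .
\end{split}
\]

Finally, $\theta_m\sigma_m=L_m\sqrt v$. If $L_m\leq1$, then $n-\mu_m\geq\mu_1\geq n/(2e)$, so $v\geq r/48$ by (\ref{eq:v}). If $L_m>1$, we use $v\geq\min(r/6,w_m)/8$. In view of (\ref{eq:L}), Theorem \ref{th:wins} applies along every choice of $m\in\mathcal I$ with $w_m\to\infty$. Hence (\ref{eq:saddle}) holds uniformly over the $m\in\mathcal I$ with $w_m>W$. This proves the second equivalence in the theorem.

It remains to show that the last sum in (\ref{eq:incl}) is negligible. By (\ref{eq:L}), there are integers $k\to\infty$ with $k=o(\sqrt r)$ and $k\min_{\mathcal I}L_m\to\infty$. Uniformly in $m\in\mathcal I$,
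\[
\p\{V_m>x+k2^m\}=o(\p(\mathcal A_m)).
\]
Indeed, the left side is $0$ if $w_m\leq k$, and (\ref{eq:overshoot}) applies otherwise.

On $\mathcal A_m\cap\mathcal A_{m+1}\cap\{|J_m-r|\geq2k\}$, either $V_m>x+k2^m$ or $V_{m+1}>x+k2^{m+1}$. Now condition on the variables $\min(X_i,2^m)$, which determine $\mathcal A_m$ and $J_{m-1}$. Then $J_m$ is binomial with parameters $J_{m-1}$ and $1/2$. So $|J_m-r|<2k$ is impossible if $J_{m-1}<r/2$, and has conditional probability $O(k/\sqrt r)$ otherwise. Altogether,
\[
\p(\mathcal A_m\cap\mathcal A_{m+1})=o\big(\p(\mathcal A_m)+\p(\mathcal A_{m+1})\big)
\]
uniformly in $m$. The theorem follows from (\ref{eq:incl}).
\end{proof}

\begin{remark}
For $r\to\infty$ and odd $x$, the assumption $\p\{S_{n,r}>x\}\to0$ is equivalent to $x>2(n-r)$ together with (\ref{eq:far}). Necessity was shown above. For sufficiency, note that $\p\{X_{r+1,n}>2^{m_*+1}\}\to0$, and apply Chebyshev's inequality to $V_2,\ldots,V_{m_*+1}$. Thus the theorem covers the moderate deviations as well as arbitrarily large $x$.
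\end{remark}

\begin{remark}
The terms with $w_m\leq W$ matter only under very heavy trimming. If $n-r>2W$, there is at most one of them. If $r\leq n/3$ and $W=o(n)$, it may be omitted. Indeed, in that case $J_{m-1}>n-2W$ on $\mathcal A_m$, so $J_m\geq r$ with conditional probability tending to $1$. Hence $\p(\mathcal A_m)\sim\p(\mathcal A_m\cap\mathcal A_{m+1})$, which was shown to be negligible.
\end{remark}

\end{document}
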